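\documentclass[12pt]{article}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{On submodular MMS and the Bollob\'as--Thomason conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the division of indivisible goods among agents with monotone submodular valuations. The best published guarantee relative to the maximin share (MMS) is $\frac{10}{27}$. We show that every ratio below $\frac12$ can be guaranteed once there are enough agents. The same argument proves the asymptotic form of a 1993 conjecture of Bollob\'as and Thomason: the vertices of every $r$-uniform hypergraph can be split into $r-o(r)$ classes, each meeting at least an $\frac{r}{2r-1}$ fraction of the edges. Both the number of classes and the fraction are asymptotically optimal. We use the sequential random process that Feige and Grinberg designed for XOS valuations, and guide it by potentials that measure the marginal value still available. The constant $\frac12$ comes from a sharp lemma on submodular maximization under a budget.
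\end{abstract}

\tableofcontents

\section{Introduction}

A finite set $\Mm$ of indivisible goods is to be divided among $n$ equally entitled agents. Agent $i$ has a monotone \textit{valuation} $v_i:2^{\Mm}\to\mathbb{R}_{\ge0}$ with $v_i(\varnothing)=0$. An \textit{allocation} gives the agents pairwise disjoint bundles $A_1,\ldots,A_n$. By monotonicity, leftover items can be added to any bundle. We write $v(X\mid S)=v(S\cup X)-v(S)$, and omit braces around single items.

\begin{definition}
A valuation $v$ is \textbf{submodular} if $v(e\mid S)\ge v(e\mid T)$ for every item $e$ and all $S\subseteq T$. The \textbf{maximin share} (MMS) of agent $i$ \cite{Bud11} is the largest $\mu$ such that $\Mm$ can be partitioned into $n$ bundles, each worth at least $\mu$ to her. An allocation is \textbf{$\alpha$-MMS} if every agent gets at least $\alpha$ times her MMS.
\end{definition}

For submodular valuations the guaranteed ratio has risen from $0.21$ \cite{BK20} to $\frac13$ \cite{GHSSY22}, and then to $\frac{10}{27}$ \cite{BUF23}. A natural target is $\frac12$. This is the best known upper bound for the wider classes of XOS and subadditive valuations \cite{GHSSY22}, and it might be attainable even there \cite{FG25}.

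The same constant appears in an older problem. Consider an $r$-uniform hypergraph, with repeated edges allowed. The fraction of the edges that a set of vertices meets is a submodular valuation, and the following conjecture asks how well it can be shared among $r$ identical agents.

\begin{conjecture}[Bollob\'as and Thomason, see \cite{BRT93,BS00}]\label{conj}
The vertices of every $r$-uniform hypergraph can be partitioned into $r$ classes, each meeting at least an $\frac{r}{2r-1}$ fraction of the edges.
\end{conjecture}

The conjecture holds for $r\le3$ \cite{Has12}. For larger $r$, the best fraction that we know of is Haslegrave's $\frac{r}{3r-4}$ \cite{Has14}, which tends to $\frac13$.

\subsection{Our results}

For many agents, we bring the MMS ratio arbitrarily close to $\frac12$.

\begin{theorem}\label{thm:mms}
For every $\alpha\in(0,\frac12)$ there is $n_\alpha$ such that every instance with $n\ge n_\alpha$ submodular agents has an $\alpha$-MMS allocation.
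\end{theorem}

The threshold $n_\alpha$ does not depend on the number of items. Our second result is the asymptotic form of Conjecture~\ref{conj}.

\begin{theorem}\label{thm:bt}
There are a constant $C$ and, for each $\alpha\in(0,\frac12)$, an integer $k_\alpha$, such that every $r$-uniform hypergraph satisfies the following.
\begin{enumerate}
\item There are at least $r-Cr^{12/13}$ disjoint sets of vertices, each meeting at least an $\frac r{2r-1}$ fraction of the edges.
\item There are at least $r-k_\alpha$ disjoint sets of vertices, each meeting at least an $\alpha$ fraction of the edges. There are $r$ such sets if at most $r-k_\alpha$ single vertices reach this fraction.
\end{enumerate}
\end{theorem}

Both parameters are asymptotically optimal. A single edge shows that more than $r$ classes cannot be guaranteed. For fixed $\alpha\in(\frac12,1]$, take the complete $r$-uniform hypergraph on $\lfloor r/\alpha\rfloor+1$ vertices. A class needs at least two vertices to reach the fraction $\alpha$, so at most $\frac r{2\alpha}+\frac12$ classes do.

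The two problems have the following property in common.

\begin{definition}\label{def:supply}
A submodular valuation $v$ with values in $[0,1]$ has \textbf{supply} $N$ if
\[
\sum_{e\in\Mm}v(e\mid S)\ \ge\ N\,(1-v(S))\qquad\text{for every }S\subseteq\Mm .
\]
\end{definition}

The valuation of an $r$-uniform hypergraph has supply $r$, because the sum counts each edge that misses $S$ exactly $r$ times. A valuation with $N$ disjoint bundles of value $1$ has supply $N$, because each such bundle $B$ contributes at least $v(B\mid S)=1-v(S)$.

\begin{theorem}\label{thm:supply}
There are a constant $C$ and integers $k_\alpha$ as follows. Let $n$ agents have valuations of supply $N$, where $N$ is a positive integer, and let $\alpha\in(0,\frac12)$.
\begin{enumerate}
\item If $n\le N-CN^{12/13}$, some allocation gives every agent at least $\frac N{2N-1}$.
\item If $N\ge\max\{n,k_\alpha\}$ and every item is worth less than $\alpha$ to every agent, some allocation gives every agent at least $\alpha$.
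\item If $N\ge n+k_\alpha$, some allocation gives every agent at least $\alpha$.
\end{enumerate}
\end{theorem}

These results are asymptotic, and their constants are large. We do not prove the exact form of Conjecture~\ref{conj}, and we do not improve the MMS ratio for small $n$. Theorem~\ref{thm:mms} is an existence result.

\section{Overview of our proof}\label{sec:overview}

Our starting point is the process of Feige and Grinberg \cite{FG26a}. It serves the agents one at a time, and a potential $\beta$ records what the remaining items offer to each agent. A lower bound on $\beta$ yields a distribution over acceptable bundles that uses each item with probability at most some $p$. The current agent draws her bundle from this distribution, so in expectation every potential keeps a $1-p$ fraction of its value. If no single draw does much damage, a martingale argument keeps all potentials near a deterministic curve.

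We keep this scheme, but need a different potential, a different bound on $p$, and a different way to limit the damage. In Sections~\ref{sec:pot} and~\ref{sec:damage} we scale the valuations so that a bundle is \textit{acceptable} when its value is at least $1$. The benchmark is then about $2$.

\subsection{Potentials and distributions}\label{sec:pot}

The potential of \cite{FG26a} is the average value that survives in an agent's original bundles. It has to stay above the target, which forces the process to leave many items unused. A submodular agent can combine items from different bundles, so we track marginal values. For a set $R$ of remaining items and an unacceptable set $T$, let
\[
\beta_T(R)=\sum_{e\in R}\frac{\min\{1,v(e\mid T)\}}{2-v(T)} .
\]
There are many such potentials, but each is additive in $R$.

Our main lemma says that if all of an agent's potentials are at least $k$, then she has a distribution with $p\le1/k$. By the minimax theorem, it suffices to show that under any item prices she can buy an acceptable bundle for a $1/k$ fraction of the total price. The natural method is to buy items by marginal value per unit price. The difficulty is that useful items become unaffordable as her money runs out. However, the more price these items carry, the better the item that she has just bought must have been. This gain is enough to restore the hypothesis of the lemma after every purchase.

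With $p=1/k$, the curve drops from $k$ to $k-1$ in one round. Potentials that start at $N$ should therefore last for about $N$ rounds.

\subsection{Limiting the damage}\label{sec:damage}

Two things obstruct concentration. The number of potentials is exponential in $|\Mm|$, and one bundle might contain all the items that contribute to some potential. In \cite{FG26a} the second problem is handled by letting agents take items back from earlier agents. We handle both at once by merging the items at random into $N/\eps$ \textit{chunks}, which are never split afterwards.

A random chunk is a sparse sample of $\Mm$, so merging preserves nearly all of the guaranteed marginal value. A small surcharge on every price then ensures that an agent buys only $O(\eps^{-3})$ chunks. Hence only small sets $T$ need to be tracked, and each round changes each potential by $O(\eps^{-3})$. For constant $\eps$, the process can be run with polynomially many value queries and linear programs of polynomial size.

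\subsection{Allowing for large items}

An item that satisfies an agent by itself can be given to her, at the cost of one unit of supply. This suffices for Theorems~\ref{thm:bt} and~\ref{thm:supply}. In Theorem~\ref{thm:mms}, it might leave too few agents for concentration. Here we use another observation of \cite{FG26a}: one may choose which agents go without a large item.

An unserved agent who is far from having $n$ large items still has many nearly intact bundles, and a small random share satisfies her. Any other unserved agent can trade places with almost anyone who received a large item. The sunflower lemma lets us choose replacements whose valuable items fit together. The other items are then divided at random.

\section{Related work}

For submodular valuations, MMS ratios above $\frac34$ cannot be guaranteed \cite{GHSSY22}, and for three agents neither can ratios above $\frac23$ \cite{KKM23}. The ratio $\frac12$ is known for separable piecewise-linear concave valuations \cite{CKKM24}, and for at most four subadditive agents \cite{CCMS25}. For many XOS agents, \cite{FG26a} obtains a ratio above $\frac{11}{40}$. For subadditive agents, Li and Sun obtain $\Omega(1/\log^*n)$ \cite{LS26}. Guarantees for many additive agents, or for almost all of them, are studied in \cite{FG26b,EG26}.

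For Conjecture~\ref{conj}, a constant fraction was proved in \cite{BRT93} and raised to $0.27$ in \cite{BS00}, before the work of Haslegrave. Segal-Halevi and Suksompong \cite{SS19} study a version with a different hypergraph for each class, under the name of democratic fairness, and obtain the fraction $\frac13$. Theorem~\ref{thm:supply} applies to that version too. Boehmer \cite{Boe26} approximates the best partition for identical submodular valuations. His benchmark is the optimal partition, whereas Theorem~\ref{thm:bt} gives a lower bound on the optimum itself.

The inequalities of Definition~\ref{def:supply} are the constraints of the Nemhauser--Wolsey relaxation \cite{NW81}. Lemma~\ref{lem:cheap} shows that under one budget constraint, and with all items affordable, this relaxation loses at most a factor of $2$. The greedy rule in its proof goes back to Wolsey \cite{Wol82}. Yaroslavtsev, Zhou and Avdiukhin \cite{YZA20} proved that the best one-item extension of a greedy prefix attains half of the \textit{integral} optimum. We need the comparison with the fractional value, for which we know no earlier proof.

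\section{Technical details}

The appendices contain the full proofs. Appendix~\ref{app:cheap} constructs the distributions over acceptable bundles. Appendix~\ref{app:process} analyses the process and deduces Theorems~\ref{thm:supply} and~\ref{thm:bt}. Appendix~\ref{app:large} treats large items and proves Theorem~\ref{thm:mms}.

\appendix

\section{Cheap acceptable bundles}\label{app:cheap}

Throughout this appendix $u$ is a submodular valuation on a finite set $R$, and $k>0$ is real. For prices $w$ we write $w(T)=\sum_{c\in T}w(c)$. We consider the condition
\begin{equation}\label{eq:cond}
\sum_{c\in R}\min\{1,u(c\mid T)\}\ \ge\ k\,(2-u(T)).
\end{equation}

\begin{lemma}\label{lem:cheap}
Let $w$ assign positive prices to $R$, and call $T\subseteq R$ affordable if $w(T)\le w(R)/k$. If \eqref{eq:cond} holds for every affordable $T$ with $u(T)<1$, then some affordable set has value at least $1$.
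\end{lemma}

\begin{proof}
Scale the prices so that $w(R)=k$. Suppose for contradiction that the gap $g(T):=1-u(T)$ is positive for every affordable $T$. For affordable $S$, let
\[
b_S=1-w(S),\qquad R_S=\{c\in R: w(c)\le b_S\}.
\]
Call an affordable $S$ \textit{promising} if there is a number $z>0$ such that
\begin{align}
z\,w(R_S)&\le b_S,\label{eq:p1}\\
z\sum_{c\in R_S}u(c\mid T)&\ge g(S)+g(T)\quad\text{for every affordable }T\supseteq S.\label{eq:p2}
\end{align}
We show that $\varnothing$ is promising, and that every promising set has a promising proper superset. This contradicts the finiteness of $R$.

Let $d$ be the number of items of price above $1$. Then $d<k$ and $w(R_\varnothing)\le k-d$. By \eqref{eq:cond}, every affordable $T$ satisfies
\[
\sum_{c\in R_\varnothing}u(c\mid T)\ge k(1+g(T))-d\ge(k-d)(1+g(T)).
\]
So $\varnothing$ is promising, with $z=1/(k-d)$.

Now let $S$ be promising with witness $z$, and write $g=g(S)$ and $b=b_S$. For $c\in R_S$ the set $S\cup\{c\}$ is affordable. Hence
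\begin{equation}\label{eq:small}
u(c\mid T)\le u(c\mid S)<g\qquad\text{for all }c\in R_S\text{ and }T\supseteq S.
\end{equation}
By \eqref{eq:p2}, $R_S$ is nonempty. Choose $x\in R_S$ maximizing $\rho=u(x\mid S)/w(x)$, and let $a=w(x)$. From \eqref{eq:p1} and from \eqref{eq:p2} with $T=S$ we get $\rho b\ge2g$. Thus $\rho>0$ and $x\notin S$, and \eqref{eq:small} gives $a<g/\rho\le b/2$. Put
\[
S'=S\cup\{x\},\qquad b'=b-a>a,\qquad g'=g(S')=g-\rho a>0 .
\]

Let $\zeta=z\,|R_S\setminus R_{S'}|$ and $B=b-\zeta b'$. Each item of $R_S\setminus R_{S'}$ costs more than $b'$ and satisfies \eqref{eq:small}. Therefore, for every affordable $T\supseteq S$,
\begin{equation}\label{eq:drop}
z\,w(R_{S'})\le B,\qquad z\sum_{c\in R_{S'}}u(c\mid T)\ge(1-\zeta)g+g(T).
\end{equation}
The first inequality gives $B\ge0$, so $\zeta\le b/b'<2$. Taking $T=S$ and using the choice of $x$, we get $\rho B\ge(2-\zeta)g>0$. Thus $B>0$, and
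\[
g'=g-\rho a\ \le\ g\cdot\frac{B-(2-\zeta)a}{B}\ =\ g\cdot\frac{(1-\zeta)(b'-a)}{B}.
\]
Equivalently, $(1-\zeta)g\ge g'B/(b'-a)$.

We claim that $z'=zb'/B$ is a witness for $S'$. Condition \eqref{eq:p1} follows from \eqref{eq:drop}. For \eqref{eq:p2}, let $T\supseteq S'$ be affordable. Using \eqref{eq:drop} and $B\le b'+a$,
\begin{align*}
z'\sum_{c\in R_{S'}}u(c\mid T)
&\ge\frac{b'}{b'-a}\,g'+\frac{b'}{b'+a}\,g(T)\\
&=g'+g(T)+\frac{a\,g'}{b'-a}-\frac{a\,g(T)}{b'+a}\ \ge\ g'+g(T).
\end{align*}
The last step holds because $0<g(T)\le g'$.
\end{proof}

\begin{corollary}\label{cor:dist}
Let $\eps>0$ and $s\ge\frac{(1+\eps)|R|}{\eps k}$. Suppose that \eqref{eq:cond} holds for every $T\subseteq R$ with $|T|\le s$ and $u(T)<1$. Then there is a distribution over sets $A\subseteq R$ with $|A|\le s$ and $u(A)\ge1$, such that $\Pr[c\in A]\le\frac{1+\eps}{k}$ for every $c\in R$.
\end{corollary}

\begin{proof}
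Let $w$ be a probability vector on $R$, and set $w'(c)=w(c)+\eps/|R|$. A set that is affordable under $w'$ costs at most $(1+\eps)/k$, so it has at most $s$ elements. Lemma~\ref{lem:cheap} thus gives a set $A$ with $|A|\le s$, $u(A)\ge1$ and $w(A)\le(1+\eps)/k$. Now apply the minimax theorem to the game in which one player picks a set $A$ with $|A|\le s$ and $u(A)\ge1$, and the other picks $c\in R$ and wins if $c\in A$.
\end{proof}

\section{The allocation process}\label{app:process}

We first prove a scaled version of Theorem~\ref{thm:supply}.

\begin{definition}
A submodular valuation $v$ is \textbf{$N$-rich} if every $S\subseteq\Mm$ with $v(S)\le\frac32$ satisfies
\[
\sum_{e\in\Mm}\min\{1,v(e\mid S)\}\ge N\,(2-v(S)).
\]
\end{definition}

\begin{theorem}\label{thm:rich}
There is a constant $C_0$ such that for every real $N>0$ and all $n\le N-C_0N^{12/13}$, any $n$ agents with $N$-rich valuations have an allocation that gives each of them value at least $1$.
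\end{theorem}

Taking $C_0\ge9$ large enough makes the statement vacuous for bounded $N$, so we assume that $N$ is sufficiently large. Set
\[
\eps=N^{-1/13},\qquad L=\lceil N/\eps\rceil,\qquad s=\lceil4/\eps^3\rceil .
\]
Then $n\le(1-9\eps)N$ and $s\le\eps L$. Write $[L]=\{1,\ldots,L\}$. The number of pairs $(i,T)$, with $i$ an agent and $T\subseteq[L]$ of size at most $s$, is at most
\begin{equation}\label{eq:count}
N(L+1)^s=\exp\big(O(N^{3/13}\ln N)\big).
\end{equation}

\subsection{Merging items into chunks}

We use a standard sampling estimate (compare \cite{CCPV07}).

\begin{lemma}\label{lem:sample}
Let $f$ be a monotone function on the subsets of a finite set $Z$, and let $a>0$. Suppose that $\sum_{e\in Z}f(e\mid X)\ge a(\sigma-f(X))$ for every $X\subseteq Z$. If $X_q$ contains each element of $Z$ independently with probability $q$, then
\[
\E f(X_q)\ge\sigma-(\sigma-f(\varnothing))\exp(-aq).
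\]
\end{lemma}

\begin{proof}
The polynomial $\phi(q)=\E f(X_q)$ satisfies
\[
\phi'(q)=\sum_e\E\big[f(X_q\cup\{e\})-f(X_q\setminus\{e\})\big]\ge\sum_e\E f(e\mid X_q)\ge a(\sigma-\phi(q)).
\]
Hence $(\sigma-\phi(q))\exp(aq)$ is nonincreasing.
\end{proof}

Given a partition of $\Mm$ into possibly empty chunks $M_1,\ldots,M_L$, define $u_i(T)=v_i(\bigcup_{c\in T}M_c)$. This is a submodular valuation on $[L]$. A \textit{test} is a pair $(i,T)$ with $|T|\le s$ and $u_i(T)<1$. Its potential on $R\subseteq[L]$ is
\[
\beta_{i,T}(R)=\sum_{c\in R}\frac{\min\{1,u_i(c\mid T)\}}{2-u_i(T)} .
\]
Every summand lies in $[0,1]$.

\begin{lemma}\label{lem:chunks}
There is a partition into $L$ chunks for which every test satisfies $\beta_{i,T}([L])\ge(1-4\eps)N$.
\end{lemma}

\begin{proof}
Put each item in a uniformly random chunk, independently. Fix $i$ and $T$ with $|T|\le s$, and condition on $S=\bigcup_{c\in T}M_c$. We may assume that $v_i(S)<1$, since otherwise $(i,T)$ is not a test. Let $\tau=2-v_i(S)\in(1,2]$ and $h(X)=\min\{1,v_i(X\mid S)\}$. We claim that
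\begin{equation}\label{eq:drift}
\sum_{e\in\Mm\setminus S}h(e\mid X)\ge N\tau\,(1-2h(X))\qquad\text{for all }X\subseteq\Mm\setminus S.
\end{equation}
Let $y=h(X)$. If $y>\frac12$ the claim is trivial. Otherwise $v_i(S\cup X)=v_i(S)+y\le\frac32$, and
\[
h(e\mid X)=\min\{1-y,\,v_i(e\mid S\cup X)\}\ge(1-y)\min\{1,v_i(e\mid S\cup X)\}.
\]
Items of $S$ have zero marginal value here. So by richness the sum in \eqref{eq:drift} is at least $(1-y)N(\tau-y)$. This is at least $N\tau(1-2y)$, because $\tau\ge1$.

Each chunk $M_c$ with $c\notin T$ contains the items of $\Mm\setminus S$ independently, each with probability at least $1/L$. By Lemma~\ref{lem:sample} and $N\tau/L\le2\eps$,
\[
\E\,h(M_c)\ge\frac{1-\exp(-2N\tau/L)}{2}\ge\frac{N\tau}{L}\,(1-2\eps).
\]
Thus $H=\sum_{c\notin T}h(M_c)=\tau\,\beta_{i,T}([L])$ has mean $\mu\ge(1-3\eps)N\tau$.

When balls are thrown independently into bins, nondecreasing functions of the contents of distinct bins are negatively associated, and the Chernoff bound applies to their sum \cite{DR98}. As $h$ takes values in $[0,1]$,
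\[
\Pr[H<(1-\eps)\mu]\le\exp(-\eps^2\mu/2)\le\exp(-N^{11/13}/4).
\]
We have $(1-\eps)\mu\ge(1-4\eps)N\tau$, so a union bound with \eqref{eq:count} completes the proof.
\end{proof}

\subsection{Algorithm description}

Fix a partition as in Lemma~\ref{lem:chunks}. The curve that the potentials should follow is
\[
\gamma_t=(1-4\eps)N-\lambda t,\qquad\text{where }\lambda=\frac{1+\eps}{1-\eps}\le1+3\eps .
\]
Since $n\le(1-9\eps)N$, we have $\gamma_t\ge2\eps N$ for all $t\le n$. Let $k_t=(1-\eps)\gamma_t\ge\eps N$.

Start with $R_0=[L]$. For $t=0,\ldots,n-1$ do the following.
\begin{enumerate}
\item If some test has potential below $k_t$ on $R_t$, stop and fail.
\item Otherwise apply Corollary~\ref{cor:dist} to $u_{t+1}$, $R_t$ and $k_t$, and draw a set $A$ from the resulting distribution.
\item Give the chunks of $A$ to agent $t+1$, and let $R_{t+1}=R_t\setminus A$.
\end{enumerate}
The corollary applies because the first step guarantees \eqref{eq:cond}, and because $(1+\eps)L/(\eps k_t)\le4/\eps^3\le s$. If the algorithm does not fail, every agent receives value at least $1$.

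\subsection{Analysis of the algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:rich}]
Fix a test with potential $\beta$. Let $Y_t=\beta(R_t)/\gamma_t$, and keep this sequence constant after a failure. By Lemma~\ref{lem:chunks}, $Y_0\ge1$.

Condition on a history in which round $t$ does not fail. Each chunk is removed with probability at most $(1+\eps)/k_t=\lambda/\gamma_t$. As $\beta$ is additive with nonnegative weights,
\[
\E\,\beta(R_{t+1})\ge\Big(1-\frac{\lambda}{\gamma_t}\Big)\beta(R_t)=\frac{\gamma_{t+1}}{\gamma_t}\,\beta(R_t).
\]
So $(Y_t)$ is a submartingale. At most $s$ chunks are removed in a round, so $Y_{t+1}$ differs from its conditional expectation by at most $s/\gamma_{t+1}$. Since $\lambda\ge1$ and $\gamma_n\ge1$,
\[
\sum_{t=1}^n\gamma_t^{-2}\le\sum_{j\ge0}(\gamma_n+j)^{-2}\le\frac2{\gamma_n}\le\frac1{\eps N}.
\]
Apply Azuma's inequality to the martingale part of $(Y_t)$. For every $t$,
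\[
\Pr[Y_t<1-\eps]\le\exp\Big(-\frac{\eps^3N}{2s^2}\Big)=\exp\big(-\Omega(N^{4/13})\big).
\]
The algorithm fails only if this event occurs for some test and some $t<n$. By \eqref{eq:count}, the probability of failure is less than $1$ for large $N$.
\end{proof}

\subsection{From richness to supply}

\begin{proof}[Proof of Theorem~\ref{thm:supply}]
Values lie in $[0,1]$, so $v_i(e\mid S)\le1-v_i(S)$. Deleting an item therefore lowers the supply by at most $1$. \textit{Reducing at level $\theta$} means repeatedly giving an agent one item that is worth at least $\theta$ to her and deleting both, until no such pair remains. After $j$ deletions there are $n'=n-j$ agents with supply $N'=N-j$.

For part 1, let $C=C_0+2$ and reduce at level $\theta=\frac N{2N-1}$. We are done if $n'=0$. Otherwise $N'>2$. For a remaining agent let $\tilde v=v_i/\theta$. Every remaining item has $\tilde v$-value below $1$, and for $\tilde v(S)\le\frac32$ we have
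\[
\sum_e\tilde v(e\mid S)\ge N'\Big(2-\frac1N-\tilde v(S)\Big)\ge N'(2-\tilde v(S))-1\ge(N'-2)(2-\tilde v(S)).
\]
So $\tilde v$ is $(N'-2)$-rich. As $n'\le N'-2-C_0(N'-2)^{12/13}$, Theorem~\ref{thm:rich} applies.

For part 2, let $\tilde v=v_i/\alpha$. Again every item has value below $1$, and since $2\alpha<1$,
\[
\sum_e\tilde v(e\mid S)\ge N\Big(\frac1\alpha-\tilde v(S)\Big)\ge\frac N{2\alpha}\,(2-\tilde v(S)).
\]
So $\tilde v$ is $\frac N{2\alpha}$-rich. Choose $k_\alpha\ge1$ such that $N\le\frac N{2\alpha}-C_0(\frac N{2\alpha})^{12/13}$ for all $N\ge k_\alpha$, and apply Theorem~\ref{thm:rich}.

For part 3, reduce at level $\alpha$. Then $N'\ge n'+k_\alpha$, and part 2 applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bt}]
Let the items be the vertices, and give every agent the valuation of the hypergraph, which has supply $r$. Parts 1 and 3 of Theorem~\ref{thm:supply} give the first two assertions. For the last one, let $j\le r-k_\alpha$ be the number of vertices of value at least $\alpha$, and make each of them a class. The other vertices have supply $r-j\ge k_\alpha$, so part 2 provides $r-j$ more classes.
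\end{proof}

\section{Large items}\label{app:large}

We now prove Theorem~\ref{thm:mms}.

\subsection{Choosing compatible agents}

The next lemma selects a few agents out of many, and serves them while leaving a constant fraction of most items unused.

\begin{lemma}\label{lem:select}
For every integer $\ell\ge1$ and $\eta\in(0,1)$ there is $n_1$ with the following property. Suppose that at least $n_1$ agents have submodular valuations on $Z$ with values in $[0,1]$, and that each has $\ell$ disjoint bundles of value $1$. Then one can select $\ell$ of the agents, numbered $1,\ldots,\ell$, together with
\begin{itemize}
\item disjoint sets $K_1,\ldots,K_\ell\subseteq Z$ whose union $K$ has at most $\ell^2/\eta$ items, and
\item numbers $q_1,\ldots,q_\ell\ge0$ with sum at most $\ln2$,
\end{itemize}
such that the following holds. If $X$ contains each item of $Z\setminus K$ independently with probability $q_j$, then for every $\delta\ge4\eta$,
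\[
\Pr\big[v_j(K_j\cup X)<\tfrac12-\delta\big]\le4\eta/\delta^2 .
\]
\end{lemma}

\begin{proof}
Let $B_{i,1},\ldots,B_{i,\ell}$ be the bundles of agent $i$. Order each bundle, and let $\omega_i(e)$ be the marginal value of $e$ with respect to its predecessors in its bundle. Items outside these bundles get weight $0$. Then $\omega_i(B_{i,l})=1$, and by submodularity $v_i(X)\ge\omega_i(X)$ for $X\subseteq B_{i,l}$. Define
\[
v_i'(X)=\min_{X'\subseteq X}\big(v_i(X')+\omega_i(X\setminus X')\big).
\]
This convolution of a monotone submodular function with a nonnegative additive function is again monotone and submodular \cite{Lov83}. It satisfies $v_i'\le\min\{v_i,\omega_i\}$, and it equals $\omega_i$ on the subsets of each $B_{i,l}$.

\smallskip
\textit{Selecting the agents.} Let $F_i=\{e:\omega_i(e)>\eta\}$, so that $|F_i|\le\ell/\eta$. By the sunflower lemma \cite{ER60}, every sufficiently long sequence of sets of bounded size has any prescribed number of terms whose pairwise intersections all equal one set $Y$. Apply this to the sets $F_i$, and then apply the pigeonhole principle. For large $n_1$ we obtain $t\ge1+\ell^3/\eta$ agents such that:
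\begin{itemize}
\item all their sets $F_i$ contain $Y$, and the petals $P_i=F_i\setminus Y$ are pairwise disjoint;
\item the sets $Y_l=Y\cap B_{i,l}$, which partition $Y$, do not depend on $i$;
\item there are multiples $y_l$ of $\eta$, not depending on $i$, with $y_l\le\omega_i(Y_l)<y_l+\eta$.
\end{itemize}
Pick $\ell$ of these $t$ agents uniformly at random. The petals are disjoint and $\omega_i(Z)=\ell$, so the sum of $\omega_i(P_{i'})$ over ordered pairs of distinct picked agents has expectation at most $\ell^3/(t-1)\le\eta$. Fix a choice for which this sum is at most $\eta$, and number the chosen agents $1,\ldots,\ell$. Let $K_j=Y_j\cup P_j$. These sets are disjoint, and $K=F_1\cup\cdots\cup F_\ell$ has at most $\ell^2/\eta$ items.

\smallskip
\textit{Choosing the probabilities.} Let $J=\{j:y_j<\frac12\}$. For $j\notin J$ set $q_j=0$, since $v_j(K_j)\ge\frac12$ already. If $J$ is nonempty, let $\bar y<\frac12$ be the average of $y_j$ over $J$, and for $j\in J$ set
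\[
q_j=\frac1{|J|}\ln\frac{1-\bar y-y_j}{\frac12-\bar y}>0 .
\]
By concavity of the logarithm, $\sum_jq_j\le\ln\frac{1-2\bar y}{1/2-\bar y}=\ln2$.

\smallskip
\textit{Bounding the value.} Fix $j\in J$, and let $f(X)=v_j'(K_j\cup X)$ for $X\subseteq Z\setminus K$. For $l\in J$, obtain $Q_l$ from $B_{j,l}$ by deleting $Y_l$ and the petals of the other chosen agents. The sets $Q_l$ are disjoint subsets of $K_j\cup(Z\setminus K)$, and $v_j'(Q_l)=\omega_j(Q_l)\ge1-y_l-2\eta$. By submodularity and monotonicity,
\[
\sum_{e\in Z\setminus K}f(e\mid X)\ge\sum_{l\in J}\big(v_j'(Q_l)-f(X)\big)\ge|J|\,\big(1-\bar y-2\eta-f(X)\big).
\]
Also $f(\varnothing)\ge y_j$. For the random set $X$ of the statement, Lemma~\ref{lem:sample} gives
\[
\E f(X)\ge(1-\bar y)-(1-\bar y-y_j)\exp(-|J|q_j)-2\eta=\tfrac12-2\eta .
\]
The marginal values of $f$ are at most $\eta$, because $Z\setminus K$ avoids $F_j$. Submodularity gives $\sum_{e\in X}(f(X)-f(X\setminus\{e\}))\le f(X)-f(\varnothing)\le1$. By the Efron--Stein inequality,
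\[
\operatorname{Var}f(X)\le\E\sum_{e\in X}\big(f(X)-f(X\setminus\{e\})\big)^2\le\eta .
\]
Since $\delta-2\eta\ge\delta/2$ and $v_j\ge v_j'$, Chebyshev's inequality completes the proof.
\end{proof}

\subsection{The final allocation}

\begin{proof}[Proof of Theorem~\ref{thm:mms}]
Write $\alpha=\frac12-\delta$, and let $k_0=k_\alpha$ be as in Theorem~\ref{thm:supply}. Choose $\eta>0$ and then an integer $D$ such that
\[
\eta\le\frac\delta4,\qquad\frac{4\eta}{\delta^2}<\frac1{k_0},\qquad D\ge\frac{4k_0^2}{\eta},\qquad\exp\Big(-\frac D{16k_0}\Big)<\frac{2\delta}{k_0}.
\]
Let $n$ be large enough that $n-k_0-k_0D\ge n_1(\ell,\eta)$ for all $1\le\ell\le k_0$.

If all shares are zero there is nothing to prove. Otherwise, replace the valuation of each agent whose MMS is zero by that of an agent whose MMS is positive. Scale each valuation so that its MMS is $1$, and truncate it at $1$. This preserves submodularity, and every agent now has $n$ disjoint bundles of value $1$.

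Call an item \textit{large} for an agent if it is worth at least $\alpha$ to her. Take a maximal matching between agents and items that are large for them. Let $W$ be the set of matched items, let $Z=\Mm\setminus W$, and let $k=n-|W|$ be the number of unmatched agents. Every agent has at least $k$ of her bundles inside $Z$. By maximality, all large items of an unmatched agent lie in $W$.

If $k\ge k_0$, then part 2 of Theorem~\ref{thm:supply}, with $N=k$, serves the unmatched agents from $Z$. So assume that $1\le k<k_0$. Call an unmatched agent \textit{dense} if she has more than $n-D$ large items, and \textit{sparse} otherwise. Let $\ell\le k$ be the number of dense agents.

\smallskip
\textit{Dense agents.} For each dense agent, fewer than $D$ items of $W$ are not large. So at least $n-k_0-k_0D$ matched agents hold an item that is large for every dense agent. Apply Lemma~\ref{lem:select} to these matched agents and the set $Z$. The $\ell$ selected agents hand their matched items to the dense agents, and receive $K_1,\ldots,K_\ell$ instead. If $\ell=0$, nobody is selected and $K=\varnothing$. In either case $|K|\le D/4$.

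Now assign the items of $Z\setminus K$ independently. Each item goes to selected agent $j$ with probability $q_j$, and to each sparse agent with probability $\frac1{4k_0}$. This is possible because $\ln2+\frac14<1$. By Lemma~\ref{lem:select}, each selected agent ends below $\alpha$ with probability less than $1/k_0$.

\smallskip
\textit{Sparse agents.} Let $i$ be a sparse agent with $d\le n-D$ large items. Fix $n-d$ of her bundles that contain no large item. Together they contain at most $|W|-d\le n-d$ items of $W$, so at least $(n-d)/2\ge D/2$ of them contain at most one item of $W$. At least $D/4$ of these also avoid $K$. Deleting one item that is not large costs less than $\alpha$. Hence she has at least $D/4$ disjoint subsets of $Z\setminus K$, each of value at least $1-\alpha$.

The submodular function $f=\min\{v_i,1-\alpha\}$ therefore satisfies the hypothesis of Lemma~\ref{lem:sample} on $Z\setminus K$, with $a=D/4$ and $\sigma=1-\alpha$. For her random bundle $X$ we get $\E[1-\alpha-f(X)]\le\exp(-D/(16k_0))$. Since $1-2\alpha=2\delta$, Markov's inequality gives
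\[
\Pr[v_i(X)<\alpha]\le\frac{\exp(-D/(16k_0))}{2\delta}<\frac1{k_0}.
\]

There are $k<k_0$ selected and sparse agents in total, so with positive probability all of them reach $\alpha$. Every other agent holds an item that is large for her.
\end{proof}

\end{document}
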